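\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}

\title{The Fourier transform near the origin\\ in Hardy spaces with arbitrary outer weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the decay at the origin of the Fourier transform in weighted Hardy spaces in the upper half-plane, assuming no symmetry, monotonicity or regularity of the weight. The decay is governed by a minimax, which for even monotone weights is the Legendre transform used by Matsaev and Sodin. For such weights we obtain sharper results, and answer the two questions left open in their paper.

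As an application, we give sharp bounds for the depth of zero in all non-quasianalytic Denjoy--Carleman classes. For regular classes, we find it up to a bounded factor.
\end{abstract}

\section{Main results}

Let $\phi\ge0$ be a measurable function on $\R$ such that
\begin{equation}\label{log}
\int_\R\frac{\phi(t)}{1+t^2}\,dt<\infty ,
\end{equation}
and let $W$ be the corresponding outer function in the upper half-plane $\C_+$:
\[
W=e^h,\qquad h(z)=\frac1{\pi i}\int_\R\Big[\frac1{t-z}-\frac t{t^2+1}\Big]\phi(t)\,dt .
\]
For $1\le p\le\infty$, the space $H^p(W)$ consists of the functions $f=b/W$ with $b$ in the Hardy space $H^p$; the norm of $f$ is $\|b\|_p$. The following conditions are imposed only where they are named:
\begin{itemize}\itemsep0pt
\item[(G)] $\phi(t)/\log|t|\to\infty$ as $|t|\to\infty$;
\item[(P)] $\liminf_{|t|\to\infty}\log\phi(t)/\log|t|>0$;
\item[(M)] $\phi$ is even, and is non-decreasing and non-constant on $(0,\infty)$;
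\item[(A)] $\phi(e^\tau)$ is a convex function of $\tau$;
\item[(B)] $\phi$ is concave on $(0,\infty)$, and $t\phi'(t)\to\infty$.
\end{itemize}
If $p=1$, or if (G) holds, then $H^p(W)\subset H^1$, and
\[
(\F^{-1}f)(s)=\frac1{\sqrt{2\pi}}\int_\R f(x)e^{-isx}\,dx
\]
vanishes for $s\le0$. Our problem is
\begin{itemize}
\item {\em to find the decay, as $s\downarrow0$, of the quantity}
\[
\rho_{p,W}(s)=\sup\big\{|(\F^{-1}f)(s)|:\ \|f\|_{H^p(W)}\le1\big\}.
\]
\end{itemize}

Matsaev and Sodin \cite[Theorem~1.1]{MS} expressed the answer through
\begin{equation}\label{leg}
Q(s)=\sup_{y>0}\,[q(y)-sy],\qquad q(y)=\log|W(iy)| .
\end{equation}
They assumed (G), (M), one of (A) and (B), and also their condition
\begin{equation}\tag{v}
t\phi'(t)\Big(t^3\int_t^\infty\phi(\xi)\,\xi^{-4}\,d\xi\Big)^{-2/3}\to\infty .
\end{equation}
Under these assumptions they proved that
\begin{align}
\log\rho_{p,W}(s)&=-(1+o(1))\,Q(s),\label{a1}\\
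(\F^{-1}(1/W))(s)&=(1+o(1))\sqrt{Q''(s)}\,e^{-Q(s)},\label{a2}
\end{align}
and, if (P) holds as well, that
\begin{equation}\label{a3}
\log\rho_{p,W}(s)=-Q(s)+O(\log Q(s)).
\end{equation}
They asked whether (v) is needed for (\ref{a1}) and (\ref{a3}). Formulas of the type (\ref{a2}) are also known for certain canonical products \cite[Chapter~V]{HW} and for densities of subordinators \cite{GLT,AST}.

We show that (v), (A), (B) and (M) can all be dropped. Without (M) the imaginary axis has no special role, and we let the path vary. Let $\Gamma_\tau$ be the set of paths in $\C_+$ which start on the line $\Im z=\tau$ and eventually run up the imaginary axis to infinity. From now on,
\begin{equation}\label{Q}
Q(s)=\sup_{\tau>0}\ \inf_{\gamma\in\Gamma_\tau}\ \sup_{z\in\gamma}\ \big[\log|W(z)|-s\Im z\big].
\end{equation}
This is the height of the lowest pass between the real axis and $i\infty$. Clearly $Q\ge0$. Under (M), the definitions (\ref{leg}) and (\ref{Q}) agree (see Section~3.3). Unless stated otherwise, $c$ and $C$ are positive absolute constants.

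\begin{thm}\label{T1}
For every $\phi\ge0$ satisfying (\ref{log}) and every $s>0$, the number $Q(s)$ is finite, and
\begin{equation}\label{main}
c\,(1+Q(s))^{-75}e^{-Q(s)}\le\rho_{1,W}(s)\le C\,(1+Q(s))\,e^{-Q(s)} .
\end{equation}
If (G) holds, then $Q(s)\to\infty$ as $s\to0$, and (\ref{a1}) holds for all $1\le p\le\infty$. If (P) holds, then (\ref{a3}) holds for all $1\le p\le\infty$.
\end{thm}

Thus for $p=1$ the remainder is $O(\log(2+Q))$, uniformly in the weight and in $s$. We have not tried to find the best exponents in (\ref{main}), but a power of $Q$ is unavoidable. For example, let $\phi=N(1-\cos t)$, $N>1$. Then $W=\exp(N-Ne^{iz})$ and $Q(1)=N-1-\log N$, while (\ref{dual}) below gives $\sqrt{2\pi}\rho_{1,W}(1)=e^{-N}=e^{-Q(1)}/(eN)$.

For monotone weights the gap in (\ref{main}) can be closed. Under (M), the equation $q'(y)=s$ has a unique solution $y_s=|Q'(s)|$ whenever $0<s<q'(+0)$. Put
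\[
D(y)=y^2|q''(y)| .
\]

\begin{thm}\label{T2}
Let (M) hold. Then, for $0<s<q'(+0)$,
\begin{equation}\label{order}
\frac{c\,e^{-Q(s)}}{\sqrt{1+D(y_s)}}\le\rho_{1,W}(s)\le\frac{C\,e^{-Q(s)}}{\sqrt{1+D(y_s)}}\,.
\end{equation}
If also (G) holds and $D(y)\to\infty$ as $y\to\infty$, then (\ref{a2}) holds, and for all $1\le p\le\infty$
\begin{equation}\label{exact}
\rho_{p,W}(s)=(1+o(1))\,\frac{\sqrt{Q''(s)}\;e^{-Q(s)}}{(4\pi|Q'(s)|)^{1/p}}\,,\qquad s\to0 .
\end{equation}
\end{thm}

By (\ref{D}) below, $D(y)\to\infty$ whenever $\phi(2t)-\phi(t)\to\infty$. This covers every weight satisfying (G), (M) and one of (A), (B). Some condition is needed: if $\liminf_{y\to\infty} D(y)=0$, as happens for step functions with very sparse jumps, then (\ref{exact}) with $p=1$ contradicts (\ref{order}).

\medskip
The second question of \cite{MS} concerns the dual problem. Let $\mathcal B$ be the set of entire functions $f$ such that $|f(z)|,|f(\bar z)|\le|W(z)|$ in $\C_+$. They have zero exponential type, so their Laplace transforms $\mathcal Lf(\zeta)=\sum_{n\ge0} f^{(n)}(0)\zeta^{-n-1}$ are analytic for $\zeta\ne0$. The problem is
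\begin{itemize}
\item {\em to find the growth of $\lambda_W(s)=\sup_{f\in\mathcal B}\max_{|\zeta|=s}|\mathcal Lf(\zeta)|$ as $s\downarrow 0$.}
\end{itemize}
By \cite[Theorem~1.2]{MS}, $\log\lambda_W\sim Q$ under (G), (M) and both (A) and (B). It was asked there whether (A) is needed. It is, whereas (B) is not.

\begin{thm}\label{T3}
Under (G), (M) and (A), we have $\log\lambda_W(s)=(1+o(1))Q(s)$ as $s\to0$. If (P) also holds, then $\log\lambda_W(s)=Q(s)+O(\log Q(s))$. On the other hand, there is a weight satisfying (G), (M) and (B) for which
\[
\liminf_{s\to0}\frac{\log\lambda_W(s)}{Q(s)}=0 .
\]
\end{thm}

The upper bound in (\ref{main}) adapts Wolff's $\bar\partial$-argument from the corona theorem, together with Uchiyama's lemma (see \cite[Chapter~VIII]{G} and \cite{N}). The lower bound applies a Wronskian argument, of the kind familiar from Nevanlinna theory, to the best $H^\infty$-approximation of $e^{-isz}/W$. The proof of Theorem~\ref{T2} follows the Laplace method of \cite{MS}, with sharper estimates of the Poisson integral.

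\section{Some applications}

\subsection{Depth of zero in Denjoy--Carleman classes}

Let $M_0=1,M_1,M_2,\dots$ be positive numbers, and put
\[
T(r)=\sup_{n\ge0}r^n/M_n,\qquad \phi(t)=\log T(|t|),\qquad \mu_n=M_n/M_{n-1}.
\]
We assume that the sequence is non-quasianalytic, that is, (\ref{log}) holds. Conditions (G), (M) and (A) are then automatic. Bang \cite{B}, and later Dyn'kin \cite{D}, posed the problem
\begin{itemize}
\item {\em of finding the decay, as $s\downarrow 0$, of}
\[
\delta(s)=\sup\big\{|g(s)|:\ \sup\nolimits_\R|g^{(n)}|\le M_n\ \text{and}\ g^{(n)}(0)=0\ \text{for all}\ n\ge0\big\}.
\]
\end{itemize}
Following Carleman, Matsaev and Sodin \cite[Lemma~2.1]{MS} showed that
\begin{equation}\label{MS21}
\sqrt{2\pi}\,\rho_{1,W}(s)\le\delta(s)\le Cs\,\rho_{\infty,W}(s),
\end{equation}
and deduced that $\log\delta\sim-Q$ under (v). The two sides of (\ref{MS21}) differ by a factor of order $sy_s\to\infty$. A.~M.~Gaisin and R.~A.~Gaisin \cite{GG} have since returned to the problem and state a solution in other terms; we do not use their results. We know of no earlier estimate that determines $\delta$ up to a bounded factor.

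\begin{thm}\label{T4}
For every non-quasianalytic sequence and all sufficiently small $s$,
\begin{equation}\label{depth}
c\,e^{-Q(s)}\big/\sqrt{D(y_s)}\le\delta(s)\le C\,e^{-Q(s)} .
\end{equation}
In particular, $-\frac12\log Q-C\le\log\delta+Q\le C$. Both bounds in (\ref{depth}) are sharp:
\begin{itemize}\itemsep0pt
\item[(a)] if $1+1/n\le\mu_{n+1}/\mu_n\le1+A/n$ for some $A$ and all large $n$, then $\delta(s)\asymp e^{-Q(s)}$;
\item[(b)] if $\mu_{n+1}\ge2\mu_n$ for all $n$, then $\delta(s)\asymp e^{-Q(s)}/\sqrt{D(y_s)}$.
\end{itemize}
The constants in $\asymp$ may depend on the sequence.
\end{thm}

The proof is in Section~7. Case (a) covers Bang's example, where $M_n=n!\,(\log n)^{n(1+\beta)}$ for large $n$, and the Gevrey sequences $M_n=n!^a$, $a>1$. For the latter, Stirling's formula gives $\phi(t)=a|t|^{1/a}-\frac12\log(1+|t|)+O(1)$. Hence $q(y)=a\kappa y^{1/a}-\frac12\log(1+y)+O(1)$ with $\kappa=1/\cos\frac\pi{2a}$, and
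\[
\delta(s)\asymp s^{-a/(2a-2)}\exp\big\{-(a-1)\,\kappa^{a/(a-1)}s^{-1/(a-1)}\big\}.
\]
For instance, $\delta(s)\asymp s^{-1}e^{-2/s}$ when $M_n=n!^2$.

\subsection{Weighted polynomial approximation}

With the same $T$, let $d_T(s)$ be the distance from $e^{ist}$ to the polynomials in the norm $\sup_t|f(t)|/T(|t|)$. The duality argument in the proof of \cite[Lemma~2.2]{MS} gives $\sqrt{2\pi}\rho_{1,W}\le d_T\le\delta$. Therefore $d_T$ also obeys both bounds in (\ref{depth}), with no regularity assumption on $\{M_n\}$.

\section{Preliminaries}

\subsection{Arbitrary weights}

Throughout, $z=x+iy$, and
\[
u=\log|W|,\qquad v=u-sy,\qquad G=e^{-isz}/W .
\]
Thus $|G|=e^{-v}$ and $|G'/G|=|\nabla v|$. We have
\begin{equation}\label{poisson}
\frac{u(z)}y=\frac1\pi\int_\R\frac{\phi(t)\,dt}{|t-z|^2},\qquad
h'(z)=\frac1{\pi i}\int_\R\frac{\phi(t)\,dt}{(t-z)^2}.
\end{equation}
Hence $|\nabla u|\le u/y$. Also, $u/y$ decreases to $0$ as $y\to\infty$, locally uniformly in $x$. It follows that the set $\{v<0\}$ is connected, and that $v(iy)\to-\infty$.

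We use some standard facts on Hardy spaces \cite{G}. The inequality $|b(z)|\le(4\pi y)^{-1/p}\|b\|_p$ holds, with equality for $b(\zeta)=(\zeta-\bar z)^{-2/p}$. If $b\in H^1$, then $\int_\R b=0$ and $y\,b(iy)\to0$ as $y\to\infty$. If $b/W\in H^1$, then
\begin{equation}\label{shift}
\sqrt{2\pi}\,(\F^{-1}(b/W))(s)=\int_\R (bG)(x+iy)\,dx,\qquad y\ge0 .
\end{equation}
By duality,
\begin{equation}\label{dual}
\rho:=\sqrt{2\pi}\,\rho_{1,W}(s)=\min_{H\in H^\infty}\|G-H\|_{L^\infty(\R)} .
\end{equation}
Here $0<\rho\le1$, because $|G|\le1$ on $\R$ and $G(iy)$ is unbounded.

We also use the two-constants theorem in a half-disc of radius $r$. There the harmonic measure of the semicircle, at a point at distance $d$ from the centre, is at most $Cd/r$.

The point of the next lemma is that its bounds do not involve $s$.

\begin{lemma}\label{rigid}
If $v(i)\le N$ and $|\nabla v(i)|\le N$, then for all $z\in\C_+$
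\[
|\nabla v(z)|\le CN(1+|z|)^4y^{-2},\qquad v(z)\ge-CN(1+|z|)^2y .
\]
\end{lemma}

\begin{proof}
Put $d\nu=\pi^{-1}(1+t^2)^{-2}\phi(t)\,dt$ and $m_j=\int t^j\,d\nu$ for $j=0,1,2$. By (\ref{poisson}),
\[
v(i)=m_2+m_0-s,\qquad v_y(i)=m_2-m_0-s,\qquad v_x(i)=2m_1 .
\]
Hence $m_0$, $|m_1|$ and $|m_2-s|$ are at most $2N$. Squaring the identity $\frac{1+t^2}{t-z}=t+z+\frac{1+z^2}{t-z}$, we get, uniformly in $t\in\R$,
\[
\frac{(1+t^2)^2}{(t-z)^2}=t^2+2tz+O\big((1+|z|)^4y^{-2}\big).
\]
Integration against $\nu$ gives the required bound for $|\nabla v|=|ih'-s|$. Next,
\[
\frac{(1+t^2)^2}{|t-z|^2}\ge2(1+t^2)-|t-z|^2=t^2+2tx+2-|z|^2 .
\]
So $v/y\ge m_2-s+2xm_1-|z|^2m_0$, which is the second bound.
\end{proof}

\subsection{Monotone weights}

In the rest of Section~3 we assume (M). Then $\phi$ is a constant plus a superposition, with respect to $d\phi(t)$, of the indicators of the sets $\R\setminus[-t,t]$. Therefore
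\begin{equation}\label{h2}
h'(z)=\frac2{\pi i}\int_0^\infty\frac{t\,d\phi(t)}{t^2-z^2},\qquad
h''(z)=\frac{4z}{\pi i}\int_0^\infty\frac{t\,d\phi(t)}{(t^2-z^2)^2}.
\end{equation}
Since $h(iy)=q(y)$, the derivative $q'$ strictly decreases to $0$, and
\begin{equation}\label{D}
h''(iy)=|q''(y)|,\qquad D(y)=\frac{4y^3}\pi\int_0^\infty\frac{t\,d\phi(t)}{(t^2+y^2)^2}.
\end{equation}
In particular, $D(y)/y^3$ decreases.

If $|z-iy|\le y/2$, then $|t\pm z|\ge|t\pm iy|/2$, whence $|h''(z)|\le24|q''(y)|$. By Cauchy's estimate,
\begin{equation}\label{h3}
|h'''(z)|\le C|q''(y)|/y,\qquad|z-iy|\le y/4 .
\end{equation}
This is the estimate that makes condition (v) unnecessary.

\begin{lemma}\label{tail}
Let $D_*(y)=\inf_{\eta\ge y}D(\eta)$. Then
\begin{align}
u(x+iy)-q(y)&\ge\tfrac14D(y)\min(x^2/y^2,1), &&x\in\R,\label{t1}\\
u(x+iy)-q(y)&\ge\tfrac18D(y)+\tfrac1{48}D_*(y)\log(|x|/y), &&|x|\ge y.\label{t2}
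\end{align}
\end{lemma}

\begin{proof}
Let $x\ge0$, and let $\alpha(z,t)$ be the angle under which $[-t,t]$ is seen from $z$, so that $\cot\alpha=(|z|^2-t^2)/(2ty)$. Then
\[
u(z)-q(y)=\frac1\pi\int_0^\infty\omega\,d\phi(t),\qquad\omega=\alpha(iy,t)-\alpha(z,t).
\]
The function $\omega$ increases with $x$, and
\begin{equation}\label{omega}
\omega\ge\sin\omega=\frac{2tyx^2}{(t^2+y^2)|t^2-z^2|}\ge\frac{2tyx^2}{(t^2+y^2)(t^2+x^2+y^2)}.
\end{equation}
For $x\le y$ this gives $\omega\ge tyx^2(t^2+y^2)^{-2}$. Together with the monotonicity in $x$, this proves (\ref{t1}).

Now let $x\ge y$, $Y=\sqrt{xy}$, and
\[
J(t)=\int_y^Y\frac{t\eta^2\,d\eta}{(t^2+\eta^2)^2}\le\min\Big(\frac ty,\ \frac\pi4,\ \frac{x^2y}{3t^3}\Big).
\]
By (\ref{omega}), $\omega\ge t/(3y)$ for $t\le y$, and $\omega\ge x^2y/(6t^3)$ for $t\ge\max(y,x/2)$. For $y<t<x/2$ we have $\alpha(iy,t)\ge\pi/2$ and $\cot\alpha(z,t)\ge1$, so $\omega\ge\pi/4$. Thus $\omega\ge J/3$ in all cases, and
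\[
u(z)-q(y)\ge\frac1{12}\int_y^YD(\eta)\frac{d\eta}\eta\ge\frac{D_*(y)}{24}\log\frac xy .
\]
Averaging this with (\ref{t1}) gives (\ref{t2}).
\end{proof}

\subsection{The Legendre transform}

By (\ref{t1}), $u(x+iy)\ge q(y)$. A path in $\Gamma_\tau$ meets every horizontal line above the level $\tau$, so the infimum in (\ref{Q}) is attained on the imaginary axis. Thus (\ref{Q}) coincides with (\ref{leg}).

For $y=y_s$ we have $Q'(s)=-y$ and $Q''(s)=1/|q''(y)|=y^2/D(y)$. Moreover,
\begin{equation}\label{Qlow}
Q(s)=q(y)-yq'(y)=\frac{4y^3}\pi\int_0^\infty\frac{\phi(t)\,dt}{(t^2+y^2)^2}\ge\max\Big(c\,\phi(y),\ \frac{D(y)}3\Big).
\end{equation}
The last bound holds because $y(q-yq')'=D$ and $(q-yq')/y^3$ decreases.

\section{Proof of Theorem \ref{T1}}

\subsection{The upper bound for $\rho_{1,W}$}

\begin{lemma}\label{upper}
If $1\le\lambda<Q(s)$, then $\rho\le C\lambda e^{-\lambda}$.
\end{lemma}

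\begin{proof}
Let $\Omega$ be the component of $\{v<\lambda\}$ that contains $\{v<0\}$. By (\ref{Q}), $\Omega\subset\{y>\tau\}$ for some $\tau>0$.

Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Fix also a smooth convex function $\kappa$ with $\kappa=0$ on $(-\infty,\frac12]$, $\kappa''\ge1$ on $[1,2]$, and $\kappa'$ bounded. Define
\[
\widetilde G=G\,\chi(\lambda-v),\qquad\Psi=\kappa(\lambda-v)\qquad\text{on }\C_+\setminus\Omega,
\]
and $\widetilde G=\Psi=0$ on $\Omega$. Both functions are smooth, since $v=\lambda$ on $\partial\Omega$. The function $\Psi$ is subharmonic. Since $v\ge0$ outside $\Omega$, we have $|\widetilde G|\le1$ and $0\le\Psi\le C\lambda$.

The function $\widetilde G$ is analytic off the set $\{z\notin\Omega:1\le\lambda-v\le2\}$. On this set, $|G|\le e^{2-\lambda}$ and $|\nabla v|^2\le\Delta\Psi$. Let $b\in H^1$, $\|b\|_1=1$. Away from the zeros of $b$,
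\[
|\Delta(b\widetilde G)|\le Ce^{-\lambda}\big(|b'|\sqrt{\Delta\Psi}+|b|\Delta\Psi\big)
\le Ce^{-\lambda}\Big(\frac{|b'|^2}{|b|}+|b|\Delta\Psi\Big).
\]
On the other hand, $\Delta|b|=|b'|^2/|b|$. The inequality $\Delta e^w\ge e^w\Delta w$, applied to $w=\log|b|+\Psi/\lambda$, gives $\Delta(|b|e^{\Psi/\lambda})\ge|b|\Delta\Psi/\lambda$. Hence, for a large absolute constant $C_1$, the continuous function
\[
S=C_1\lambda e^{-\lambda}|b|\,(1+e^{\Psi/\lambda})-\Re(b\widetilde G)
\]
is subharmonic in $\C_+$; the zeros of $b$ are removable.

Since $|S|\le C|b|$, the function $S$ tends to $0$ at infinity in $\{y\ge\tau\}$. It is therefore majorized there by its Poisson integral. Write this inequality at the point $iy$, multiply by $y$, and let $y\to\infty$. As $y\,b(iy)\to0$, we get $\int S(x+i\tau)\,dx\ge0$. Thus
\[
\Re\int_\R(b\widetilde G)(x+i\tau)\,dx\le C\lambda e^{-\lambda}.
\]
The line $y=\tau$ misses $\Omega$, so $|G-\widetilde G|\le e^{2-\lambda}$ on it. The lemma now follows from (\ref{shift}).
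\end{proof}

Since $0<\rho\le1$, the lemma shows that $Q(s)<\infty$ and proves the upper bound in (\ref{main}).

\subsection{The lower bound for $\rho_{1,W}$}

Let $\Lambda=\log(1/\rho)$. We may assume that $\Lambda$ exceeds a large absolute constant. Put
\[
\lambda=\Lambda-75\log\Lambda .
\]
It suffices to show that $Q(s)\ge\lambda$. Indeed, then $\Lambda\le2Q$ and $\rho\ge\Lambda^{-75}e^{-Q}\ge(2Q)^{-75}e^{-Q}$.

By (\ref{dual}), $G=E+H$, where $H\in H^\infty$ and $|E|\le e^{-\Lambda}$ a.e.\ on $\R$. Since $e^{isz}E\in H^\infty$, we have
\[
|H|\le2,\qquad|E|\le e^{sy-\Lambda}\qquad\text{in }\C_+ .
\]
Put $\Theta=H/G$ and $k=G'/G$. Then
\begin{equation}\label{theta}
|\Theta|\le2e^v,\qquad|1-\Theta|=|E|e^v .
\end{equation}
So $\Theta$ is close to $0$ at the far end of a path from $\Gamma_\tau$, and close to $1$ at its beginning if $v$ is not too large there. To see that $\Theta$ cannot pass from one value to the other while $v\le\lambda$, we use the identity
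\begin{equation}\label{Xi}
\Xi:=G\Theta'=H'-kH=kE-E' .
\end{equation}
The last expression shows that $\Xi$ is very small near $\R$. The previous one shows that it is not large further up.

\begin{lemma}\label{dich}
Let $z_0=x_0+iy_0$ satisfy $v(z_0)\le\lambda$ and $y_0|\nabla v(z_0)|\le\Lambda^2$. Then either $|\Theta(z_0)|\le\frac13$ or $|\Theta(z_0)-1|\le\frac13$. If $y_0|\nabla v(z_0)|=\Lambda^2$, then the first alternative holds.
\end{lemma}

\begin{proof}
The substitution $z\mapsto x_0+y_0z$ replaces $\phi(t)$ by $\phi(x_0+y_0t)$ and $s$ by $sy_0$, and multiplies $G$ by a unimodular constant. So we may assume that $z_0=i$. By Lemma~\ref{rigid} with $N=\Lambda^2$,
\begin{equation}\label{poly}
v\ge-\Lambda^9y,\qquad|k|\le\Lambda^{15}y^{-2}\qquad\text{for }|z|\le3\Lambda^3 .
\end{equation}

{\em Step 1: $\Xi$ is small.} By (\ref{poly}), $|E|\le|G|+2\le5$ in each half-disc of radius $\Lambda^{-9}$ centred at a point of $[-2\Lambda^3,2\Lambda^3]$. On its diameter, $|E|\le e^{-\Lambda}$. Put $\tau=\Lambda^{-10}$. The two-constants theorem gives
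\begin{equation}\label{Esmall}
|E|\le Ce^{-\Lambda(1-C/\Lambda)}\le Ce^{-\Lambda}\qquad\text{for }|x|\le2\Lambda^3,\ 0<y\le2\tau .
\end{equation}
Consider the half-disc $\{|z-i\tau|\le\Lambda^3,\ y\ge\tau\}$. In it, $|k|\le\Lambda^{35}$. By (\ref{Xi}) and Cauchy's estimates for $H'$ and $E'$, we have $|\Xi|\le C\Lambda^{35}$ in this half-disc, and $|\Xi|\le C\Lambda^{35}e^{-\Lambda}$ on its diameter. Applying the two-constants theorem again, we get
\begin{equation}\label{Xismall}
|\Xi|\le C\Lambda^{35}e^{-\Lambda}\qquad\text{in }B=\{|z-i\tau|<\Lambda^2,\ y>\tau\}.
\end{equation}

{\em Step 2: $\Theta$ is almost constant.} Let $U$ be the component of $B\cap\{v<\lambda+1\}$ that contains $i$. Cut $B$ by a square grid into at most $C\Lambda^{74}$ relatively closed convex pieces of diameter at most $\Lambda^{-35}$. Since $|\nabla v|\le\Lambda^{35}$ in $B$, we have $v<\lambda+2$ on every piece that meets $U$. Any two points of $U$ are linked by a chain of distinct such pieces. Hence they are joined in $B\cap\{v<\lambda+2\}$ by a path of length at most $C\Lambda^{39}$. On this path, by (\ref{Xismall}),
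\[
|\Theta'|=|\Xi|e^v\le C\Lambda^{35-75}.
\]
So the oscillation of $\Theta$ on $\overline U$ is at most $C/\Lambda\le\frac1{20}$.

{\em Step 3: the two alternatives.} If $v\le-2$ somewhere in $U$, then (\ref{theta}) gives $|\Theta(i)|\le2e^{-2}+\frac1{20}<\frac13$. If $\overline U$ meets the line $y=\tau$, then (\ref{theta}) and (\ref{Esmall}) give $|1-\Theta(i)|\le C\Lambda^{-75}+\frac1{20}<\frac13$.

One of these cases must occur. Otherwise the harmonic function $\lambda+1-v$ is at most $\Lambda$ in $U$, and vanishes on $\partial U$ off the semicircle bounding $B$. The maximum principle then gives $1\le\lambda+1-v(i)\le\Lambda\cdot C\Lambda^{-2}$, which is false.

Finally, let $|\nabla v(i)|=\Lambda^2$. By Lemma~\ref{rigid} and Cauchy's estimate, $|k'|\le C\Lambda^2$ for $|z-i|\le\frac14$. Move from $i$ a distance $\Lambda^{-1/2}$ in the direction $-\nabla v(i)$. Along this segment $v$ decreases at a rate of at least $\Lambda^2/2$. So the segment lies in $U$ and ends at a point where $v<-2$. This is the first case.
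\end{proof}

Suppose now that $Q(s)<\lambda$. Then $v<\lambda$ on some path $\gamma\in\Gamma_{1/s}$. At its initial point $sy=1$, so
\[
v\ge-1,\qquad y|\nabla v|\le1+u=2+v<\Lambda^2,\qquad|1-\Theta|\le e^{1-\Lambda+\lambda}<\tfrac13 .
\]
Follow $\gamma$ up to the first point where $v=-2$ or $y|\nabla v|=\Lambda^2$. Such a point exists because $v(iy)\to-\infty$. There $|\Theta|\le\frac13$, by (\ref{theta}) or by Lemma~\ref{dich}. But Lemma~\ref{dich} also shows that, along this whole arc, $\Theta$ stays in the union of two disjoint closed discs centred at $0$ and $1$. This contradicts the continuity of $\Theta$, and (\ref{main}) is proved.

\subsection{Conclusion of the proof}

Assume (G), and let $1/p+1/p'=1$. Fix a Schwartz function $K$ with $\int K(x)e^{-itx}dx=1$ for $|t|\le1$. For $b\in H^1$, let $b_1$ be the convolution of $b$ with $sK(sx)$. Then $b_1\in H^p$ and $\|b_1\|_p\le Cs^{1/p'}\|b\|_1$. Moreover, $b-b_1\in e^{isz}H^1$, so $\int(b-b_1)G=0$. Hence
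\begin{equation}\label{p1}
\rho_{1,W}(s)\le Cs^{1/p'}\rho_{p,W}(s).
\end{equation}
For $s\le1$, this and (\ref{main}) give the lower bounds in (\ref{a1}) and (\ref{a3}). Since $\rho_{\infty,W}\le\|e^{-\phi}\|_1$, they also show that $\rho_{1,W}(s)\to0$, and so $Q(s)\to\infty$, as $s\to0$.

For the upper bounds, let $R\ge1$, and put
\[
n=\lceil Q\rceil,\qquad w=\frac z{z+3iR},\qquad m=(1-w^n)^2 .
\]
On $\R$ we have $|m|\le\min(2,3nR/|x|)^2$ and $|1-m|\le3|w|^n\le 3$. Also, $|w|\le\frac13$ on $[-R,R]$. Writing $b=bm+b(1-m)$ for $b\in H^p$ and using H\"older's inequality, we obtain
\[
\rho_{p,W}\le CnR\,\rho_{1,W}+CR\,3^{-n}+C\|e^{-\phi}\|_{L^{p'}(|x|>R)} .
\]
Take $R=e^{\varepsilon Q}$. For small $s$, (G) gives $e^{-\phi(x)}\le R^{-1/\varepsilon}x^{-2}$ when $|x|>R$, so the last term is $O(e^{-Q})$. As $\varepsilon>0$ is arbitrary, (\ref{a1}) follows. If $\phi(x)\ge|x|^\alpha$ for large $|x|$, the choice $R=(2Q)^{1/\alpha}$ gives (\ref{a3}) in the same way. \qed

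\section{Proof of Theorem \ref{T2}}

\subsection{The saddle point}

\begin{lemma}\label{saddle}
For each $\varepsilon>0$ there is $D_0$, depending only on $\varepsilon$, with the following property. Let (M) hold, let $y=y_s$, and let $D_*(y)\ge D_0$. If $b\in H^p$ and $b/W\in H^1$, then
\[
\Big|\frac{(\F^{-1}(b/W))(s)}{\sqrt{Q''(s)}\,e^{-Q(s)}}-b(iy)\Big|\le\varepsilon\,y^{-1/p}\|b\|_p .
\]
\end{lemma}

\begin{proof}
Put $D=D(y)$, $x=y\xi/\sqrt D$ and $\mathcal K(\xi)=e^{Q(s)}G(x+iy)$. By (\ref{shift}), the quotient in the statement equals $(2\pi)^{-1/2}\int b(x+iy)\mathcal K(\xi)\,d\xi$.

At the point $iy$ we have $G=e^{-Q(s)}$, $(\log G)'=0$ and $(\log G)''=-|q''(y)|$. Hence, by (\ref{h3}),
\[
\mathcal K(\xi)=\exp\big\{-\xi^2/2+O(|\xi|^3/\sqrt D)\big\},\qquad|\xi|\le\sqrt D/4 .
\]
By Lemma~\ref{tail}, $|\mathcal K|\le e^{-\xi^2/4}$ for $|\xi|\le\sqrt D$. If $D_0\ge96$, the same lemma bounds the integral of $|\mathcal K|$ over $|\xi|>\sqrt D$ by $2\sqrt De^{-D/8}$. So $\int|\mathcal K-e^{-\xi^2/2}|\,d\xi\to0$ as $D_0\to\infty$, uniformly in the weight. It remains to note that, for $\|b\|_p=1$,
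\[
|b(x+iy)|\le y^{-1/p},\qquad|b(x+iy)-b(iy)|\le Cy^{-1/p}|\xi|/\sqrt D .\qedhere
\]
\end{proof}

Taking $b=1$ and $p=\infty$, we get (\ref{a2}). Taking the supremum over the unit ball of $H^p$, where $\sup|b(iy)|=(4\pi y)^{-1/p}$, we get (\ref{exact}).

\subsection{The exact order of $\rho_{1,W}$}

Let $\|b\|_1=1$, $y=y_s$ and $D=D(y)$. By (\ref{shift}) and (\ref{t1}),
\[
|(\F^{-1}(b/W))(s)|\le e^{-Q(s)}\int_\R|b(x+iy)|\,e^{-\frac D4\min(x^2/y^2,1)}dx .
\]
The integral is at most $1$. Since $|b(x+iy)|\le1/y$, it is also at most $CD^{-1/2}+e^{-D/4}$. This is the upper bound in (\ref{order}).

For the lower bound, we modify the weight so that Lemma~\ref{saddle} applies. Fix an integer $k\ge2$ with $k\ge4D_0(\frac12)$. Choose $Y>y_s$ such that $q'(Y)+k/(2Y)=s$, and put $W_1=(1-iz/Y)^kW$. This weight satisfies (M), and
\[
q_1(\eta)=q(\eta)+k\log(1+\eta/Y),\qquad D_1(\eta)=D(\eta)+\frac{k\eta^2}{(\eta+Y)^2}.
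\]
Thus $q_1'(Y)=s$, and $D_1\ge k/4$ on $[Y,\infty)$. By Lemma~\ref{saddle} with $b=1$,
\[
|(\F^{-1}(1/W_1))(s)|\ge\frac{Ye^{sY-q_1(Y)}}{2\sqrt{D_1(Y)}}\ge\frac{2^{-k-1}Ye^{-Q(s)}}{\sqrt{D(Y)+k}} .
\]
The norm of $1/W_1$ in $H^1(W)$ is at most $\pi Y$. So it remains to check that $D(Y)\le C(1+D(y_s))$.

Recall that $D(\eta)/\eta^3$ decreases. If $Y\le2y_s$, then $D(Y)\le8D(y_s)$. Otherwise
\[
\frac k{2Y}=\int_{y_s}^Y|q''|\ge\frac{D(Y)}{Y^3}\int_{Y/2}^Y\eta\,d\eta=\frac{3D(Y)}{8Y},
\]
and $D(Y)\le4k/3$. \qed

\section{Proof of Theorem \ref{T3}}

In this section constants may depend on $\phi$. Put $M_f(r)=\max_{|z|=r}|f(z)|$. Cauchy's inequalities for the coefficients of $\mathcal Lf$ give $|f^{(n)}(0)|\le s^{n+1}\max_{|\zeta|=s}|\mathcal Lf|$. Together with the Laplace integral along a suitable ray, this yields
\begin{equation}\label{borel}
s^{-1}e^{-sy}M_f(y)\le\max_{|\zeta|=s}|\mathcal Lf(\zeta)|\le\int_0^\infty M_f(r)e^{-sr}dr,\qquad y>0 .
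\end{equation}

\subsection{Weights satisfying (A)}

Under (G), (M) and (A), we have $u(z)\le q(|z|)$ by \cite[Corollary~3.3]{MS}. Let $y=y_s$, with $s$ so small that $D_*(y)\ge2$. For $r\ge2y$ we have $s-q'(r)\ge\int_y^{2y}|q''|\ge1/y$. So (\ref{borel}) gives $\lambda_W(s)\le3ye^{Q(s)}$.

For the lower bound we use a polynomial version of the factorization in \cite[Section~5.3]{MS}. Put
\[
M_n=\sup_{t>0}t^ne^{-\phi(t)},\qquad S_N(x)=\sum_{n=0}^N\frac{x^{2n}}{2(n+1)^2M_n^2}.
\]
Then $\frac12\le S_N\le e^{2\phi}$. Write $S_N=|E_N|^2$ on $\R$, where $E_N$ is a polynomial with zeros in the lower half-plane. Then $E_N\in\mathcal B$.

Given $r\ge1$, let $n=\lfloor r\phi'(r+0)\rfloor$. By convexity, $n\le\phi(er)\le Cr$ and $M_n\le Cr^{n+1}e^{-\phi(r)}$. Hence $\lim_NS_N(x)\ge c\,e^{2\phi(x)}(1+x^2)^{-2}$ on $\R$. By the Poisson formula and monotone convergence, $\lim_N|E_N(iy)|\ge c\,e^{q(y)}(1+y)^{-2}$. Now (\ref{borel}) gives $\lambda_W(s)\ge c\,y^{-2}e^{Q(s)}$.

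Thus $\log\lambda_W=Q+O(\log y_s)$. By (\ref{Qlow}), $\log y_s=o(Q)$, and $\log y_s=O(\log Q)$ under (P).

\subsection{The counterexample}

Let $R_1=2$, $R_{k+1}=e^{R_k}$, and
\[
\phi(t)=\log^2(e+|t|)-1+\sum_{k\ge1}\sqrt{R_k}\,\frac{|t|}{|t|+R_k}.
\]
Then $\phi(t)\le C\sqrt{|t|}$, and (G), (M) and (B) hold. By monotonicity, $q(y)\ge\phi(y)/2$. So for $s_k=1/(8\sqrt{R_k})$,
\[
Q(s_k)\ge q(R_k)-s_kR_k\ge\sqrt{R_k}/8 .
\]

Since $\phi$ is subadditive, $u(x+iy)\le\phi(x)+q(y)\le3q(|z|)$. Hence every $f\in\mathcal B$ satisfies $\log M_f(r)\le3q(r)\le C\sqrt r$. Put $L=\exp(R_k^{1/4})$. The inequality
\[
\phi(t)\le\log^2(e+|t|)+C\sqrt{R_k}+C|t|^{3/4}R_{k+1}^{-1/4}
\]
shows that $q(L)\le C\sqrt{R_k}$. By the three circles theorem,
\[
\log M_f(r)\le C+CR_k^{1/4}\log r,\qquad1\le r\le L .
\]
For large $k$ we use this bound when $r\le R_k^2$, and the bound $\log M_f(r)\le C\sqrt r\le s_kr/2$ when $r>R_k^2$. Then (\ref{borel}) gives
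\[
0\le\log\lambda_W(s_k)\le CR_k^{1/4}\log R_k=o(Q(s_k)). \qquad\Box
\]

\section{Proof of Theorem \ref{T4}}

Let $n(r)$ be the largest index for which $T(r)=r^n/M_n$. This function is non-decreasing, vanishes near $0$, and tends to infinity. We have $\phi'(t)=n(t)/t$ and $n(r)\le\phi(er)=O(r)$. By (\ref{D}),
\begin{equation}\label{Dn}
D(y)=\frac4\pi\int_0^\infty\frac{n(yt)\,dt}{(1+t^2)^2}.
\end{equation}
So $D$ increases to infinity. The lower bound in (\ref{depth}) follows from (\ref{order}) and (\ref{MS21}), and the logarithmic form of (\ref{depth}) follows from (\ref{Qlow}).

\subsection{The upper bound for $\delta$}

Let $g$ be as in the definition of $\delta$, and let $F(z)=\int_0^\infty g(t)e^{izt}dt$. Integration by parts gives
\begin{equation}\label{parts}
z^nF(z)=i^n\int_0^\infty g^{(n)}(t)e^{izt}dt .
\end{equation}
The dilation $g(t)\mapsto g(t/X)$ replaces $T(r)$ by $T(Xr)$ and $D(y)$ by $D(Xy)$.

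\begin{lemma}\label{block}
Let $X,\tau>0$ and $\tau n(8X)\le X$. Let $a\in C^1$ be supported in $[X,4X]$ or in $[-4X,-X]$, with $|a|+X|a'|\le1$. Then
\[
\Big|\int_\R F(x+i\tau)W(x)a(x)\,dx\Big|\le C\sqrt{1+D(X)} .
\]
\end{lemma}

\begin{proof}
By dilation and symmetry, we may assume that $X=1$ and that $a$ is supported in $[1,4]$. Put $K=1+D(1)$. By a stopping-time argument, we shall cut $[1,4]$ into $O(\sqrt K)$ pieces, on each of which $W$ behaves like a modulated monomial.

Let $\nu$ be the distributional derivative of $\phi'\mathbf 1_{[1/4,8]}$. Its total variation is at most $Cn(8)\le CK$. By (\ref{h2}) and (\ref{Dn}), for $\frac12\le x\le6$ and $0<y\le1$,
\begin{equation}\label{cauchy}
h''(z)=\mathcal C\nu(z)+O(K),\qquad\mathcal C\nu(z):=\frac1{\pi i}\int\frac{d\nu(t)}{t-z}.
\end{equation}
Put
\[
m(x)=100K+\sup_{\eta>0}\Big(|\mathcal C\nu(x+i\eta)|+\frac{|\nu|([x-\eta,x+\eta])}\eta\Big).
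\]
By the classical weak type $(1,1)$ estimates \cite[Chapters I and III]{G}, the supremum exceeds $\alpha$ on a set of measure at most $CK/\alpha$. Hence $\int_0^6\sqrt m\le C\sqrt K$.

Each point of $[1,4]$ is the centre of an open interval $I$ with $\int_I\sqrt m=1$, and then $|I|\le\frac1{10}$. By Vitali's lemma, we can choose disjoint such intervals $I_1,\dots,I_N$, in order of decreasing length, so that the $3I_j$ cover $[1,4]$. Clearly $N\le C\sqrt K$.

Take smooth functions $0\le\theta_j\le1$ supported in $4I_j$, equal to $1$ on $3I_j$, with $|\theta_j'|\le C/|I_j|$. Put $\chi_j=\theta_j\prod_{i<j}(1-\theta_i)$. Then $\sum\chi_j=1$ on $[1,4]$. A point lies in boundedly many intervals $4I_i$ of each dyadic size, so $|\chi_j'|\le C/|I_j|$. It suffices to show that each $\chi_j$ contributes $O(1)$ to the integral.

Fix $I=I_j$, $\ell=|I|$ and $J=4I$. There is $x'\in I$ with $m(x')\le\ell^{-2}$; in particular, $K\le\ell^{-2}$. Let $\nu_1$ be the restriction of $\nu$ to $8I$, and let $\nu_2=\nu-\nu_1$. The bound on $m(x')$ gives
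\[
\|\nu_1\|\le\frac5\ell,\qquad\int\frac{d|\nu_2|(t)}{(t-x')^2}\le\frac C{\ell^3},\qquad|\mathcal C\nu_2(x'+i\ell)|\le\frac C{\ell^2}.
\]
Hence $\mathcal C\nu_2=O(\ell^{-2})$ in the rectangle $J\times(0,\ell]$. Integrating (\ref{cauchy}), we find that in this rectangle
\[
h'(z)={\rm const}-\frac1{\pi i}\int\log\frac{t-z}\ell\,d\nu_1(t)+O(1/\ell).
\]
So $h$ is absolutely continuous on $J$, and $\|\Im h'-\beta\|_{L^2(J)}\le C\ell^{-1/2}$ for some $\beta\in\R$.

The oscillation of $n(x)=x\phi'(x)$ on $J$ is at most $C(\|\nu_1\|+K\ell)\le C/\ell$. Let $n=n(x')$ and
\[
w(x)=M_nW(x)(x+i\tau)^{-n}e^{-i\beta x}.
\]
On $J$ we have $\log|w|\le\int_{x'}^x(n(t)-n)\,dt/t\le C$, and
\[
\frac{w'}w=\frac{n(x)-n}x+i(\Im h'-\beta)+\frac{in\tau}{x(x+i\tau)} .
\]
Therefore $\psi=\chi_jaw$ satisfies $\|\psi\|_2\le C\ell^{1/2}$ and $\|\psi'\|_2\le C\ell^{-1/2}$. By the Carlson--Beurling inequality $\|\widehat\psi\|_1^2\le C\|\psi\|_2\|\psi'\|_2$, the function $\widehat\psi(t)=\int\psi(x)e^{itx}dx$ has $L^1$-norm $O(1)$. Finally, by (\ref{parts}),
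\[
\int F(x+i\tau)W\chi_ja\,dx=i^n\int_0^\infty\frac{g^{(n)}(t)}{M_n}\,e^{-\tau t}\,\widehat\psi(t+\beta)\,dt=O(1).\qedhere
\]
\end{proof}

Now let $s$ be so small that $D:=D(y_s)\ge288$. After a dilation, $y_s=1$. Then $1+D(X)\le CD(1+X)^3$ for all $X>0$.

By (\ref{parts}), $|F(x+i\tau)W(x)|\le1/\tau$. Since $W$ is outer, $F(z+i\tau)W(z)\in H^\infty$. Let $r(z)=z(z+i)^{-5}$ and $\Im\zeta=1$. By Cauchy's formula,
\[
F(\zeta+i\tau)W(\zeta)r(\zeta)=\frac1{2\pi i}\int_\R F(x+i\tau)W(x)\frac{r(x)}{x-\zeta}\,dx .
\]
Split the integral by a smooth dyadic partition of unity. The piece $a$ of $r(x)/(x-\zeta)$ at the scale $X$ satisfies $|a|+X|a'|\le CX(1+X)^{-4}$. For small $\tau$, Lemma~\ref{block} applies at all scales, and bounds the integral by
\[
C\sqrt D\sum_{X=2^k,\ k\in\mathbb Z}X(1+X)^{-5/2}\le C\sqrt D .
\]
Letting $\tau\to0$, we get $|F(x+i)|\le C\sqrt D\,(1+|x|)^4e^{-u(x+i)}$. By Fourier inversion and Lemma~\ref{tail},
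\[
|g(s)|\le\frac{e^s}{2\pi}\int_\R|F(x+i)|\,dx\le C\sqrt D\,e^{-Q(s)}\big(D^{-1/2}+e^{-D/8}\big)\le Ce^{-Q(s)} .
\]
This completes the proof of (\ref{depth}).

\subsection{Sharpness}

Here constants may depend on the sequence. Put $y=y_s$ and $N=n(y)$. For small $s$ we have $\mu_N\le y\le\mu_{N+1}$ in both cases.

(a) For large $n$ and $j=\lfloor\sqrt n\rfloor$, the hypothesis gives $M_{n\pm j}\le CM_n\mu_n^{\pm j}$. Hence $x^n/T(x)\le CM_n\min(x/\mu_n,\mu_n/x)^j$. It follows that, for all $n\ge0$,
\begin{equation}\label{moment}
\int_0^\infty\frac{x^n}{T(x)}\,dx\le\frac{CM_{n+1}}{\sqrt{n+1}}.
\end{equation}
Let $b(z)=\sqrt N\,y\,(z+iy)^{-2}$ and $g=\F^{-1}(b/W)$. This $g$ is smooth and vanishes on $(-\infty,0]$.

For $n\ge N$, the bound $|b(x)|\le\sqrt N/|x|$ and (\ref{moment}) give $|g^{(n)}|\le CM_n$. For $n<N$ we use $|b|\le\sqrt N/y$ instead. Since $\mu_n/n$ is eventually non-decreasing, $\mu_{n+1}\le C(n+1)y/N$, and again $|g^{(n)}|\le CM_n$.

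The same monotonicity gives $n(t)\le2Nt/y$ for $t\ge y$, so $D(y)\le CN$ by (\ref{Dn}). Now Lemma~\ref{saddle} with $p=1$ yields
\[
\delta(s)\ge c|g(s)|\ge c\sqrt{N/D(y)}\;e^{-Q(s)}\ge c\,e^{-Q(s)} .
\]

(b) Now $\phi(t)=\sum_n\log^+(|t|/\mu_n)$. The Poisson integral of $\log^+|t|$ at $i\eta$ equals $\log^+\eta+O(\min(\eta,1/\eta))$. So by lacunarity $q(y)=\phi(y)+O(1)$. Also, $D(y)\le CN$ by (\ref{Dn}). By the formulas of Stirling and Taylor,
\[
e^{-Q(s)}\ge c\,\frac{M_Ne^{sy}}{y^N}\ge cM_N\Big(\frac{es}N\Big)^N\ge c\sqrt N\,\frac{M_Ns^N}{N!}\ge c\sqrt{D(y)}\,\delta(s). \qquad\Box
\]

\end{document}
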